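\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\pl}{\partial}
\newcommand{\til}{\widetilde}
\newcommand{\cjg}{\langle}
\newcommand{\cjd}{\rangle}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Random walk without injectivity radius]{Random walk on manifolds without a lower bound on the injectivity radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the small step behaviour of the geodesic ball walk on every complete manifold with bounded sectional curvature. Its rescaled generator is close in the norm resolvent sense to an explicit weighted Laplacian, with a power saving error that depends only on the dimension. On finite volume locally symmetric spaces of non-compact type, of any rank, we deduce that the rescaled spectrum converges to the spectrum of the Laplacian. This gives the asymptotics of the spectral gap and of the rate of convergence to equilibrium. In general the weight cannot be removed: there is a finite volume $3$-manifold with bounded curvature on which the Laplacian has a spectral gap and the walk has none, for any step.
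\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a complete connected Riemannian manifold of dimension $n\geq2$, without boundary. The random walk of step $h>0$ jumps from $x$ to a uniformly distributed point of the geodesic ball $B_h(x)$. Writing $dy$ for the Riemannian measure and $|E|$ for the volume of a set $E$, its operator is
\[K_hf(x)=\frac1{|B_h(x)|}\int_{B_h(x)}f(y)\,dy .\]
When $M$ is compact, Lebeau and Michel \cite{LM} proved that $2(n+2)h^{-2}(1-K_h)$ converges to the non-negative Laplacian $\Delta_g$ in the norm resolvent sense. They obtained in this way the spectral gap and the rate of convergence of the walk. Related chains on Lipschitz domains, on $\rr^n$ with a density, and on compact manifolds with boundary are treated in \cite{DLM,GM,DT}. For graph versions of $K_h$, Burago, Ivanov and Kurylev \cite{BIK1} gave eigenvalue estimates that are uniform under bounds on the curvature, diameter and injectivity radius. Inagaki \cite{In} gave estimates under a lower Ricci bound, a diameter bound and a lower volume bound. The stability of the spectrum for fixed $h$ is studied in \cite{BIK2}.

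These comparisons with the Laplacian rest on the fact that most balls of radius $h$ are almost Euclidean. Christianson, Guillarmou and Michel \cite{CGM} asked what remains when the injectivity radius is zero, so that balls wrap around the manifold for every $h$. For surfaces with hyperbolic cusps, they computed the essential spectrum of $K_h$ and found a gap of order $h^2$ by Fourier analysis in the cusp. They could not localize the spectrum in terms of $\Delta_g$, because $K_h$ is no longer approximated there by a function of $\Delta_g$. Our purpose is to find the operator which does approximate $K_h$, on all manifolds with bounded curvature.

We now define this operator. Set
\[V(x)=|B_h(x)|,\qquad w(x)=\frac{n+2}{2h^2}\int_{B_h(x)}\big(h^2-d(x,y)^2\big)\,dy,\qquad d\mu=V\,dx .\]
The operators
\[A_h=\frac{2(n+2)}{h^2}(1-K_h),\qquad L_hu=-\frac1V\dv(w\nabla u)\]
are non-negative and self-adjoint on $L^2(\mu)$, the second being defined by the form $\int w|\nabla u|^2dx$. On $\rr^n$ one has $w=V$ and $L_h=\Delta_g$. For a non-negative self-adjoint operator $T$, let $\la_0(T)\leq\la_1(T)\leq\cdots$ be its min-max values. These are the eigenvalues below the essential spectrum, with multiplicity, followed by the bottom of the essential spectrum if they are finite in number. If $M$ has finite volume, the walk has the stationary law $\nu_h=\mu/\mu(M)$, and its spectral gap is $g(h)=\la_1(1-K_h)$. Our main result is the following.

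\begin{theorem}\label{main}
There exist $\alpha,h_0,C>0$, depending only on $n$, with the following properties. Assume that $|\sec_g|\leq1$ and $0<h\leq h_0$.
\begin{enumerate}
\item[i)] For every $\la>0$,
\[\la\,\big\|(A_h+\la)^{-1}-(L_h+\la)^{-1}\big\|_{L^2(\mu)\to L^2(\mu)}\leq C\big(h^2(1+\la)\big)^\alpha .\]
\item[ii)] For every $k\geq0$ such that $\eps_k:=C\big(h^2(1+\la_k(L_h))\big)^\alpha\leq1$,
\[|\la_k(A_h)-\la_k(L_h)|\leq\eps_k\,\la_k(L_h).\]
\end{enumerate}
\end{theorem}

Nothing is assumed on the injectivity radius, the volume, the diameter, the ends or the derivatives of the curvature. The error in ii) is relative, so the estimate also describes arbitrarily small gaps. As an illustration, far out in a cusp $dt^2+e^{-2t}dy^2$ the operator $L_h$ acts on functions of $t$ approximately as $\frac43(-\pl_t^2+2\pl_t)$. The spectrum of this operator starts at $4/3$, which accounts for the edge $1-h^2/6+O(h^4)$ of the essential spectrum found in \cite{CGM}.

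On locally symmetric spaces the weight disappears in the limit. Let $G$ be a connected semisimple Lie group with trivial centre and no compact factor. Let $X$ be its symmetric space, with a multiple of the Killing metric.

\begin{theorem}\label{locsym}
Let $M=\Gamma\backslash X$, where $\Gamma\subset G$ is a torsion-free non-uniform lattice. The following hold as $h\to0$.
\begin{enumerate}
\item[i)] $\la_k(A_h)\to\la_k(\Delta_g)$ for every $k$. In particular, with $\la_1=\inf(\Spec(\Delta_g)\setminus\{0\})>0$,
\[g(h)=\Big(\frac{\la_1}{2(n+2)}+o(1)\Big)h^2 .\]
\item[ii)] Every point of $\Spec(\Delta_g)$ is a limit of points of $\Spec(A_h)$. A compact set disjoint from $\Spec(\Delta_g)$ is disjoint from $\Spec(A_h)$ for small $h$.
\item[iii)] There is a function $\eps(h)\to0$ such that $\la_k(A_h)\geq\la_k(\Delta_g)-\eps(h)$ on every finite cover of $M$, for every $k$.
\end{enumerate}
\end{theorem}

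This covers finite volume hyperbolic manifolds in all dimensions, Hilbert and Siegel modular varieties, and the torsion-free covers of the space of lattices. The proof also applies to manifolds with exact hyperbolic cusps and an arbitrary compact core, as in \cite{CGM}. Note that $\la_1$ may be the bottom of the continuous spectrum. Bounded curvature alone does not give such a conclusion.

\begin{theorem}\label{example}
There is a complete $3$-manifold with finite volume and bounded curvature such that $\la_1(\Delta_g)>0$, while $1\in\Spec_{\rm ess}(K_h)$ for every $h>0$.
\end{theorem}

Finally, the gap governs the convergence of the walk, with a prefactor that stays bounded as $h\to0$. In \cite{CGM} the prefactor was at least $h^{-1}$.

\begin{theorem}\label{TV}
There exist $h_0,C>0$, depending only on $n$, such that if $|\sec_g|\leq1$, $|M|<\infty$, ${\rm diam}(M)\geq1$ and $h\leq h_0$, then for all $x\in M$ and $N\geq0$,
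\[\|K_h^N(x,\cdot)-\nu_h\|_{TV}\leq\frac{C\,e^{-Ng(h)}}{\nu_h(B_1(x))^{1/2}}\leq\frac{C^2|M|^{1/2}}{|B_1(x)|}\,e^{-Ng(h)} .\]
\end{theorem}

We do not claim that the exponent $\alpha$ is optimal, and we do not know whether a lower bound on the sectional curvature suffices in Theorem \ref{main}.

Weighted Laplacians are known to arise as limits of Laplacians under collapse \cite{Fu}, and as limits of graph Laplacians with a fixed smooth sampling density \cite{CL}. The difficulty here is that $V$ and $w$ may vary by a fixed factor over a single step of the walk, so no expansion of the coefficients is available. We use the kernel $(h^2-d^2)_+$ and its smoothing operator, which come from \cite{BIK1}. An integration by parts across the cut locus shows that $A_h$ and $L_h$ nearly agree on functions with controlled Hessian. The main work is to prove that solutions of $L_hu=F$ are close to such functions. The other borrowed tools are credited where they are used.

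Section 2 contains the geometry of balls and the basic identities. Theorem \ref{main} is proved in Section 3 and Theorem \ref{locsym} in Section 4. Section 5 gives the example, and Section 6 the total variation estimate.

\section{Geometry of balls and expressions of the operators}

In Sections 2, 3 and 6 we assume $|\sec_g|\leq1$. The constants $c,C>0$ depend only on $n$, and $h\leq h_0$ with $h_0=h_0(n)$ small. Functions are real valued, and $\|\cdot\|$ and $\cjg\cdot,\cdot\cjd$ applied to functions refer to $L^2(\mu)$. We write $aB$ for the ball concentric with $B$ with $a$ times its radius.

For $y$ outside the cut locus of $x$, let $\gamma=\gamma_{xy}:[0,1]\to M$ be the minimizing geodesic from $x$ to $y$. By the Bishop--Gromov comparison, $|2B|\leq C|B|$ for balls of radius at most $10$. Moreover, for $t\in[\frac12,1]$ the injective map $y\mapsto\gamma_{xy}(t)$ has Jacobian at least $c$ on $B_1(x)$. In particular $V(y)\leq CV(x)$ if $d(x,y)\leq h$. Since $w(x)=(n+2)h^{-2}\int_0^hr|B_r(x)|dr$, the same comparison gives
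\begin{equation}\label{wV}
(1-Ch^2)V\leq w\leq CV .
\end{equation}
For $F\geq0$ and $t\in[0,1]$ we also have
\begin{equation}\label{segment}
\iint_{d(x,y)<h}F(\gamma_{xy}(t))\,dx\,dy\leq C\int F\,d\mu .
\end{equation}
Indeed, by symmetry we may assume $t\geq\frac12$, and then the integral in $y$ is at most $C\int_{B_h(x)}F$.

\subsection{Volume of balls along a geodesic}
Let $\til B_x$ be the unit ball of $T_xM$, with the metric $\exp_x^*g$ and its distance $\til d$. By Rauch's theorem this metric is $2$-bi-Lipschitz to the Euclidean one, and by the Gauss lemma $\til d(0,v)=|v|$. A path of length $r$ starting at $\exp_xv$ thus has a unique lift starting at $v$ if $|v|+r<1$. Distinct lifts of a path have distinct endpoints. Put
\[N_r(x,y)=\#\{v\in T_xM;\ |v|\leq r,\ \exp_xv=y\},\qquad N_r(x)=N_r(x,x).\]
If $d(x,y)\leq r$ and $r+s<1$, lifting a minimizing geodesic gives
\begin{equation}\label{lift}
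N_s(x)\leq N_{s+r}(x,y),\qquad N_s(x,y)\leq N_{s+r}(x).
\end{equation}
The next estimate goes back to \cite{CGT}.

\begin{lemma}\label{loops}
For $r\leq1/4$ one has $cr^n\leq N_r(x)|B_r(x)|\leq Cr^n$. In particular $N_{2r}(x)\leq CN_r(x)$ for $r\leq1/8$.
\end{lemma}
\begin{proof}
The integral $\int N_s(x,y)dy$ is the volume of $\{|v|\leq s\}$ in $\til B_x$, so it is comparable to $s^n$. By \eqref{lift}, $N_{r/2}(x,y)\leq N_r(x)\leq N_{2r}(x,y)$ for $y\in B_r(x)$. Integrate over this ball.
\end{proof}

We next show that a ball at the end of a minimizing geodesic cannot be much larger than the ball at its midpoint. For two points in the interior of a geodesic, comparisons of this kind hold under a lower Ricci bound \cite{CN}. We need to reach the endpoint, and we use a version of the Monge--Mather shortening argument \cite{Ma}.

\begin{lemma}\label{midpoint}
If $z$ is the midpoint of a minimizing geodesic of length at most $1/10$ which ends at $y$, then $V(y)\leq CV(z)$.
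\end{lemma}
\begin{proof}
Parametrize the geodesic by arclength on $[-a,a]$ and work in $\til B_z$. One lift is $t\mapsto te$, with endpoints $x_1=-ae$ and $y_1=ae$. Let $\zeta\in\exp_z^{-1}(z)$ with $|\zeta|\leq h$. Let $x_2,y_2$ be the endpoints of the lift which passes through $\zeta$ at time $0$. We claim that
\begin{equation}\label{short}
|y_2-y_1|\leq Ch .
\end{equation}
This is clear if $a\leq4h$, so assume $a>4h$. Both lifts are minimizing, and since $\exp_z$ does not increase distances,
\[|x_2|\geq a,\qquad |y_2|\geq a,\qquad \til d(x_1,y_2)\geq2a .\]
We use the following consequence of the Hessian comparison theorem in $\til B_z$. If a minimizing geodesic of length $s$ leaves $q$ in the unit direction $\xi$ and ends at $p$, then
\begin{equation}\label{hinge}
\til d(p,\exp_qv)\leq s-\cjg\xi,v\cjd+C|v|^2/s\qquad\text{for }|v|\leq s/2 .
\end{equation}

Apply \eqref{hinge} with $q=\zeta$, with $\exp_qv=0$ and $|v|\leq h$, and with $p=x_2$ and $p=y_2$. The linear terms cancel, so $|x_2|+|y_2|\leq2a+Ch^2/a$. Hence $y_2=se'$ with $|e'|=1$ and $a\leq s\leq a+Ch^2/a$.

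Now apply \eqref{hinge} with $q=0$ and $v=\tau(e'-e)$, where $0<\tau\leq a/4$, and with $p=x_1$ and $p=y_2$. This gives
\[2a\leq\til d(x_1,y_2)\leq2a+Ch^2/a-\tau(1-C\tau/a)|e-e'|^2 .\]
Taking $\tau=ca$, we get $|e-e'|\leq Ch/a$, and \eqref{short} follows.

A minimizing geodesic from $y_1$ to $y_2$ in $\til B_z$ projects to a geodesic loop at $y$ of length at most $Ch$. Distinct points $\zeta$ give distinct points $y_2$, hence distinct loops. Thus $N_h(z)\leq N_{Ch}(y)\leq CN_h(y)$, and Lemma \ref{loops} concludes the proof.
\end{proof}

\subsection{The stationary measure}
We denote by $u_B$ the $\mu$-mean of $u$ on $B$.

\begin{proposition}\label{PI}
For every ball $B$ of radius $r\leq1/20$, every $u\in H^1_{\rm loc}$ and $q\in\{1,2\}$,
\begin{gather}
\mu(2B)\leq C\mu(B),\qquad \sup_BV\leq C\mu(B)/|B|,\label{doubling}\\
\int_B|u-u_B|^qd\mu\leq Cr^q\int_{2B}|\nabla u|^qd\mu .\label{poincare}
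\end{gather}
\end{proposition}
\begin{proof}
Let $d(x,y)\leq1/10$ and $t\in[\frac12,1]$. The point $\gamma_{xy}(t)$ is the midpoint of a subsegment ending at $y$, so $V(y)\leq CV(\gamma_{xy}(t))$. Therefore $y\mapsto\gamma_{xy}(t)$ pushes the restriction of $\mu$ to $B_{1/10}(x)$ forward to a measure at most $C\mu$. Taking for $x$ the centre of $B$ and $t=\frac12$ gives the doubling property.

For $y\in B$, the midpoints $\gamma_{yx}(\frac12)$ with $x\in B$ fill a subset of $2B$ of volume at least $c|B|$. On this subset $V\geq cV(y)$. This gives the second bound.

Finally, for smooth $u$, by symmetry in $x$ and $y$,
\begin{align*}
\iint_{B\times B}|u(x)-u(y)|^qd\mu\,d\mu&\leq Cr^q\iint_{B\times B}\int_{1/2}^1|\nabla u|^q(\gamma_{xy}(t))\,dt\,d\mu\,d\mu\\
&\leq Cr^q\mu(B)\int_{2B}|\nabla u|^qd\mu .
\end{align*}
This implies \eqref{poincare}, which extends to $H^1_{\rm loc}$ by approximation.
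\end{proof}

By iteration, there is $D=D(n)$ such that
\begin{equation}\label{lowermass}
\mu(B_s(x))\geq c(s/r)^D\mu(B_r(p))\qquad\text{if } s\leq r\leq1/50,\ d(x,p)\leq3r .
\end{equation}

\begin{lemma}\label{cutoff}
For $r\leq1/50$ and $p\in M$, there is $\chi\in C_0^\infty(B_{3r}(p);[0,1])$, equal to $1$ on $B_r(p)$, with $|\nabla^j\chi|\leq Cr^{-j}$ for $j=1,2$.
\end{lemma}
\begin{proof}
Fix a smooth $\psi\geq0$ equal to $1$ on $[0,2]$ and to $0$ on $[\frac52,\infty)$. Consider
\[\chi_0(x)=\frac1{N_r(p)}\sum_{\exp_pv=x}\psi(|v|/r).\]
This function is smooth and supported in $B_{3r}(p)$. By \eqref{lift} it is at least $1$ on $B_r(p)$. The sum has at most $N_{6r}(p)\leq CN_r(p)$ non-zero terms. By Hessian comparison in $\til B_p$, the $j$-th covariant derivative of each term is $O(r^{-j})$ for $j\leq2$. Compose $\chi_0$ with a fixed smooth function equal to $0$ at $0$ and to $1$ on $[1,\infty)$.
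\end{proof}

Put $R_0=10^{-4}$. For $R\leq R_0$, a maximal $R$-separated set $(p_i)$ thus carries a partition of unity $\chi_i\in C_0^\infty(B_{3R}(p_i))$ with $|\nabla^j\chi_i|\leq CR^{-j}$ for $j\leq2$. We call it a partition at scale $R$. The balls $B_{100R}(p_i)$ have multiplicity at most $C$.

\subsection{Expressions of $A_h$ and $L_h$}
Set $\kappa=(n+2)/h^2$ and $\varphi(x,y)=\frac\kappa2(h^2-d(x,y)^2)_+$, so that $w(x)=\int\varphi(x,y)dy$. The quadratic forms of $A_h$ and $L_h$ are
\[\mc E(f)=\kappa\iint_{d(x,y)<h}(f(y)-f(x))^2dx\,dy,\qquad Q(u)=\int w|\nabla u|^2dx ,\]
and we use the same letters for the associated bilinear forms. The domain of $Q$ consists of the $u\in H^1_{\rm loc}$ with $u,\nabla u\in L^2(\mu)$. Since $M$ is complete, $C_0^\infty$ is dense in it, and $\Dom(L_h)$ is the set of $u\in\Dom(Q)$ with $V^{-1}\dv(w\nabla u)\in L^2(\mu)$. By \eqref{wV} and \eqref{segment},
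\begin{equation}\label{EQ}
c\|\nabla u\|^2\leq Q(u)\leq C\|\nabla u\|^2,\qquad \mc E(u)\leq C\|\nabla u\|^2 .
\end{equation}

The kernel $\varphi$ is Lipschitz. For $d(x,y)<h$ and $y$ outside the cut locus of $x$, its gradients are $\nabla_x\varphi=\kappa\dot\gamma(0)$ and $\nabla_y\varphi=-\kappa\dot\gamma(1)$. Thus
\[\nabla w(x)=\kappa\int_{B_h(x)}\dot\gamma_{xy}(0)\,dy,\qquad |\nabla w|\leq Cw/h .\]
The bound $Cw/h$ improves when $\nabla w$ is paired with a slowly varying vector field.

\begin{lemma}\label{identity}
If $Y$ is a smooth vector field near the closure of $B_h(x)$, then
\begin{equation}\label{key}
\cjg\nabla w,Y\cjd(x)=\int\varphi(x,y)\dv Y(y)\,dy-\kappa\int_{B_h(x)}\int_0^1\cjg\nabla_{\dot\gamma}Y,\dot\gamma\cjd\,dt\,dy .
\end{equation}
\end{lemma}
\begin{proof}
We have $\cjg\dot\gamma(0),Y\cjd=\cjg\dot\gamma(1),Y\cjd-\int_0^1\cjg\nabla_{\dot\gamma}Y,\dot\gamma\cjd dt$. Moreover
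\[\kappa\int_{B_h(x)}\cjg\dot\gamma(1),Y\cjd\,dy=-\int\cjg\nabla_y\varphi,Y\cjd\,dy=\int\varphi\,\dv Y\,dy .\]
The cut locus gives no boundary term, since $\varphi(x,\cdot)$ is a compactly supported Lipschitz function on $M$.
\end{proof}

Let $\mc S$ be the space of smooth $u$ with $u,\nabla u,\nabla^2u\in L^2(\mu)$.

\begin{lemma}\label{hessian}
For smooth $u$ one has $|A_hu(x)|+|L_hu(x)|\leq C\sup_{B_h(x)}|\nabla^2u|$. Moreover $\mc S\subset\Dom(L_h)$, and $\|L_hu\|\leq C\|\nabla^2u\|$ for $u\in\mc S$.
\end{lemma}
\begin{proof}
By \eqref{key} with $Y=\nabla u$,
\[|\cjg\nabla w,\nabla u\cjd(x)|\leq C\int_{B_h(x)}\Big(|\nabla^2u|(y)+\int_0^1|\nabla^2u|(\gamma(t))dt\Big)dy .\]
Now $VL_hu=w\Delta_gu-\cjg\nabla w,\nabla u\cjd$. By Taylor's formula, $VA_hu=-2\cjg\nabla w,\nabla u\cjd+O(V\sup_{B_h(x)}|\nabla^2u|)$. This gives the pointwise bound. The $L^2$ bound follows from the Cauchy--Schwarz inequality and \eqref{segment}.
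\end{proof}

\section{Approximation of $K_h$ by the weighted Laplacian}

We shall estimate the form
\[\mc D(u,f)=\cjg L_hu,f\cjd-\mc E(u,f),\qquad u\in\Dom(L_h),\ f\in L^2(\mu).\]
We first show that it is small when $u$ has a controlled Hessian. We then write any $u$ as the sum of such a function and a remainder of smaller energy. Iterating over the scales down to $h$ gives the theorem.

\subsection{Functions with controlled Hessian}
Let $Pf(x)=w(x)^{-1}\int\varphi(x,y)f(y)dy$. Differentiation gives
\begin{equation}\label{gradP}
w\nabla Pf=\kappa\int_{B_h(x)}\dot\gamma_{xy}(0)\,(f(y)-f(x))\,dy+(f-Pf)\nabla w .
\end{equation}
Hence $|f-Pf|$ and $h|\nabla Pf|$ are bounded by $CV^{-1}\int_{B_h(x)}|f(y)-f(x)|dy$. It follows that $Pf\in\Dom(Q)$ and
\begin{equation}\label{P}
h^{-1}\|f-Pf\|+\|\nabla Pf\|\leq C\mc E(f)^{1/2}.
\end{equation}

\begin{lemma}\label{consistency}
For all $f\in L^2(\mu)$,
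\begin{align}
|\mc D(u,f)|&\leq C(\|\nabla u\|+h\|L_hu\|)\,\mc E(f)^{1/2},&&u\in\Dom(L_h),\label{rough}\\
|\mc D(u,f)|&\leq Ch\|\nabla^2u\|\,\mc E(f)^{1/2},&&u\in\mc S.\label{fine}
\end{align}
\end{lemma}
\begin{proof}
Write $\cjg L_hu,f\cjd=Q(u,Pf)+\cjg L_hu,f-Pf\cjd$. Then \eqref{rough} follows from \eqref{EQ} and \eqref{P}. For $u\in\mc S$, insert \eqref{gradP} in the first term and $VL_hu=w\Delta_gu-\cjg\nabla w,\nabla u\cjd$ in the second. The terms containing $\nabla w$ cancel, and we obtain
\begin{align*}
\mc D(u,f)={}&\kappa\iint_{d<h}\big[\cjg\nabla u(x),\dot\gamma(0)\cjd-u(y)+u(x)\big](f(y)-f(x))\,dx\,dy\\
&+\int w\,\Delta_gu\,(f-Pf)\,dx .
\end{align*}
The bracket is bounded by $h^2\int_0^1|\nabla^2u|(\gamma(t))dt$. So \eqref{fine} follows from the Cauchy--Schwarz inequality, \eqref{segment} and \eqref{P}.
\end{proof}

\subsection{Regularity for $L_h$}
For $R>0$ put $\|u\|_R=\|\nabla u\|+R\|L_hu\|$.

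\begin{proposition}\label{regularity}
For every $\eps>0$ there is $C_\eps$, depending only on $n$ and $\eps$, with the following property. For all $R\leq R_0$ and $u\in\Dom(L_h)$, there is $z\in\mc S$ such that
\[\|\nabla(u-z)\|\leq\eps\|u\|_R,\qquad R\|\nabla^2z\|\leq C_\eps\|u\|_R .\]
\end{proposition}

We begin with a local version. One cannot smooth $u$ directly, since its energy is not controlled in the unweighted norm where $V$ is small. We therefore start with a Lipschitz truncation, in the manner of \cite{AF,Le}.

\begin{lemma}\label{local}
Let $B$ be a ball of radius $\rho\leq3R_0$, and let $u\in\Dom(L_h)$ have compact support in $B$. Set $\mc N=\rho^{-1}\|u\|+\|u\|_\rho$. For every $\eps>0$ there is $z\in C_0^\infty(6B)$ such that
\[\|\nabla(u-z)\|\leq\eps\mc N,\qquad \|z\|\leq C\rho\mc N,\qquad \rho\|\nabla^2z\|\leq C_\eps\mc N .\]
\end{lemma}
\begin{proof}
We normalize $u$ so that $\mc N^2=m:=\mu(B)$.

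\emph{Step 1: truncation.} Define
\[u^*(x)=\sup_{r\leq10\rho}\big(|\nabla u|+\rho^{-1}|u|\big)_{B_r(x)} .\]
By the doubling property and the maximal theorem, $\|u^*\|^2\leq Cm$. At Lebesgue points $x,y$ of $u$,
\begin{equation}\label{hajlasz}
|u(x)|\leq\rho u^*(x),\qquad |u(x)-u(y)|\leq Cd(x,y)\big(u^*(x)+u^*(y)\big).
\end{equation}
For $d(x,y)\leq\rho$, the second bound follows by applying \eqref{poincare} with $q=1$ to dyadic balls around $x$ and $y$; see \cite[Theorem 3.2]{HK}. For $d(x,y)>\rho$ it follows from the first bound.

Let $E_\theta=\{u^*>\theta\}$, so that $\mu(E_\theta)\leq Cm\theta^{-2}$. A ball centred outside $2B$ which meets $B$ has radius at least $\rho$, and so has measure at least $cm$. Hence $E_\theta\subset2B$ once $\theta$ exceeds a constant depending on $n$. Let $F$ be the set of Lebesgue points outside $E_\theta$. By \eqref{hajlasz}, $u|_F$ extends to a $C\theta$-Lipschitz function $v$ on $M$ with $|v|\leq\rho\theta$. This function vanishes outside $2B$.

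For $x\in E_\theta$, the ball of centre $x$ and radius $d(x,F)$ lies in $E_\theta$ up to a null set. By \eqref{lowermass}, $d(x,F)\leq C\rho\theta^{-2/D}$ for large $\theta$. By \eqref{hajlasz}, $|u-v|\leq Cd(\cdot,F)u^*$ almost everywhere on $E_\theta$. Therefore
\[\|u-v\|\leq C\rho\,\theta^{-2/D}m^{1/2}.\]
Since $\nabla(u-v)=0$ almost everywhere outside $E_\theta$,
\begin{align*}
Q(u-v)&=\cjg L_hu,u-v\cjd-Q(v,u-v)\\
&\leq Cm\theta^{-2/D}+C\theta\mu(E_\theta)^{1/2}Q(u-v)^{1/2}.
\end{align*}
Now $\int_0^\infty\theta\mu(E_\theta)d\theta\leq Cm$. So for any large $\Theta$ we can choose $\theta\in[\Theta,\Theta^2]$ with $\theta^2\mu(E_\theta)\leq Cm/\log\Theta$. With this choice,
\begin{equation}\label{step1}
Q(u-v)\leq Cm/\log\Theta .
\end{equation}

\emph{Step 2: smoothing.} Let $\|\cdot\|_0$ be the norm of $L^2(dx)$, and put $v_s=e^{-s^2\Delta_g}v$. We have
\[\|\nabla v_s\|_0+\rho^{-1}\|v_s\|_0\leq\|\nabla v\|_0+\rho^{-1}\|v\|_0\leq C\Theta^2|B|^{1/2}.\]
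By the spectral theorem,
\[\int_0^\infty\big(s^{-2}\|v-v_s\|_0^2+s^2\|\Delta_gv_s\|_0^2\big)\frac{ds}s\leq C\|\nabla v\|_0^2\leq C\Theta^4|B| .\]
Given $\delta\in(0,1)$, there are thus $s_0=s_0(n,\delta,\Theta)>0$ and $s\in[s_0\rho,\delta\Theta^{-2}\rho]$ such that
\[s^{-1}\|v-v_s\|_0+s\|\Delta_gv_s\|_0\leq\delta|B|^{1/2}.\]
The Bochner formula gives $\|\nabla^2v_s\|_0^2\leq\|\Delta_gv_s\|_0^2+(n-1)\|\nabla v_s\|_0^2$.

Set $z=\chi v_s$, where $\chi\in C_0^\infty(6B)$ is given by Lemma \ref{cutoff} and equals $1$ on $2B$. Then $z-v=\chi(v_s-v)$. Since $\Theta^2/\rho\leq\delta/s$, we also have $\|\nabla^2z\|_0\leq C\delta s^{-1}|B|^{1/2}$. By \eqref{doubling}, $V\leq Cm/|B|$ on $6B$. Returning to the weighted norm, we get
\begin{equation}\label{step2}
\|z-v\|\leq C\delta s\,m^{1/2},\qquad \|\nabla^2z\|\leq C\delta s^{-1}m^{1/2}.
\end{equation}

\emph{Step 3: conclusion.} By Lemma \ref{hessian} and \eqref{step2}, $\|L_h(u-z)\|\leq Cs^{-1}m^{1/2}$. Hence
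\begin{align*}
Q(u-z)&=Q(u-z,u-v)+\cjg L_h(u-z),v-z\cjd\\
&\leq\tfrac12Q(u-z)+\tfrac12Q(u-v)+C\delta m .
\end{align*}
By \eqref{step1}, $Q(u-z)\leq C(\delta+1/\log\Theta)m$. We choose $\Theta$ and $\delta$ in terms of $n$ and $\eps$ to obtain the first estimate. The other two follow from \eqref{step2}, the bound on $\|u-v\|$, and $s_0\rho\leq s\leq\rho$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{regularity}]
Let $(\chi_i)$ be a partition at scale $R$. Put $B_i=B_{3R}(p_i)$, $a_i=u_{B_i}$ and $u_i=\chi_i(u-a_i)$. Then
\[L_hu_i=\chi_iL_hu+(u-a_i)L_h\chi_i-2\frac wV\cjg\nabla\chi_i,\nabla u\cjd ,\]
and $|L_h\chi_i|\leq CR^{-2}$ by Lemma \ref{hessian}. By \eqref{poincare}, the quantity $\mc N_i$ attached to $u_i$ in Lemma \ref{local} satisfies
\[\mc N_i^2\leq C\int_{2B_i}\big(|\nabla u|^2+R^2|L_hu|^2\big)d\mu .\]
So $\sum\mc N_i^2\leq C\|u\|_R^2$. Let $z_i$ be given by that lemma, and set
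\[z=\sum_iz_i+\bar u,\qquad \bar u=\sum_i\chi_ia_i .\]
The sums are locally finite and $z\in L^2(\mu)$. Since $u-z=\sum(u_i-z_i)$, bounded multiplicity gives $\|\nabla(u-z)\|\leq C\eps\|u\|_R$ and $R\|\nabla^2\sum z_i\|\leq CC_\eps\|u\|_R$.

On $B_R(p_j)$ we have $\nabla^2\bar u=\sum_i(a_i-a_j)\nabla^2\chi_i$, and only indices with $B_i\subset B_{7R}(p_j)$ contribute. For these, Proposition \ref{PI} gives
\[\mu(B_j)|a_i-a_j|^2\leq CR^2\int_{B_{14R}(p_j)}|\nabla u|^2d\mu .\]
Thus $R\|\nabla^2\bar u\|\leq C\|\nabla u\|$. It remains to rename $\eps$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
For $h\leq R\leq R_0$, let $\omega(R)$ be the best constant in
\[|\mc D(u,f)|\leq\omega(R)\,\|u\|_R\,\mc E(f)^{1/2},\qquad u\in\Dom(L_h),\ f\in L^2(\mu).\]
By \eqref{rough}, $\omega(R)\leq C$. Take $z$ from Proposition \ref{regularity} with $\eps=\frac14$. By Lemma \ref{hessian}, $R\|L_h(u-z)\|\leq C_1\|u\|_R$ for some $C_1=C_1(n)\geq1$. With $\eta=1/(4C_1)$, this gives $\|u-z\|_{\eta R}\leq\frac12\|u\|_R$. Applying \eqref{fine} to $z$, we find
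\[\omega(R)\leq\tfrac12\,\omega(\eta R)+Ch/R\qquad\text{if }\eta R\geq h .\]
Let $J$ be the largest integer with $\eta^JR\geq h$, and define $\alpha>0$ by $\eta^{2\alpha}=\frac12$. Since $2\eta\leq\frac12$, iteration yields
\begin{equation}\label{omega}
\omega(R)\leq C2^{-J}+C\sum_{j<J}2^{-j}\eta^{J-j}\leq C2^{-J}\leq C(h/R)^{2\alpha}.
\end{equation}

Now let $\la>0$ and $R=R_0(1+\la)^{-1/2}$. If $R<h$, part i) is trivial because its left side is at most $2$. Otherwise, let $F_1,F_2$ be unit vectors in $L^2(\mu)$. Put $u=(L_h+\la)^{-1}F_1$ and $f=(A_h+\la)^{-1}F_2$. By the spectral theorem, $\|u\|_R\leq C\la^{-1/2}$ and $\mc E(f)\leq\la^{-1}$. Moreover
\[\big\cjg\big((A_h+\la)^{-1}-(L_h+\la)^{-1}\big)F_1,F_2\big\cjd=\cjg F_1,f\cjd-\cjg u,F_2\cjd=\mc D(u,f).\]
So i) follows from \eqref{omega}.

The max-min values of $\la(T+\la)^{-1}$ are the numbers $\la/(\la+\la_k(T))$, and max-min values are $1$-Lipschitz for the operator norm. Hence
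\begin{equation}\label{minmax}
\Big|\frac\la{\la+\la_k(A_h)}-\frac\la{\la+\la_k(L_h)}\Big|\leq C\big(h^2(1+\la)\big)^\alpha .
\end{equation}
If $\la_k(L_h)>0$, take $\la=\la_k(L_h)$. This gives ii), with $C$ replaced by $8C$. If $\la_k(L_h)=0$, letting $\la\to0$ gives $\la_k(A_h)=0$. \qed

\section{Spectral gap on locally symmetric spaces}

In this section $M=\Gamma\backslash X$ is as in Theorem \ref{locsym}, and constants may depend on $M$. The theorem is invariant under scaling, so we assume $|\sec_g|\leq1$. We shall show that $w$ is almost monotone along the geodesics that come out of a cusp. This prevents the weight from creating spectrum below the continuous spectrum of $\Delta_g$.

\subsection{A Hardy inequality}
Let $b>0$. We call a smooth unit vector field $Y$ on an open set \emph{$b$-expanding} if $H=\nabla Y$ is symmetric and non-negative, $H$ and $\nabla H$ are bounded, and $\dv Y\geq2\sqrt b$. The monotonicity in the next proof is an analogue of the Kneser--Poulsen inequality for continuous expansions \cite{Cs}.

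\begin{lemma}\label{hardy}
Let $Y$ be $b$-expanding on $U$. Let $u$ be Lipschitz with compact support, and assume that the $2h$-neighbourhood of its support lies in $U$. Then $Q(u)\geq(b-Ch)\|u\|^2$, where $C$ depends only on $n$, $b$ and the bounds on $H$ and $\nabla H$.
\end{lemma}
\begin{proof}
Fix $x$ in the support of $u$, and put $f=\frac12d(x,\cdot)^2$. Then $\nabla f(y)=\dot\gamma_{xy}(1)$ almost everywhere. So the inner integral in \eqref{key} equals $H(\nabla f,\nabla f)(y)+O(h^3)$.

By Hessian comparison, $f$ is semiconcave and $\nabla^2f\leq(1+Ch^2)g$ on $B_{2h}(x)$, in the sense of measures. Since $H\geq0$, we get $\dv(H\nabla f)\leq\operatorname{tr}H+Ch$ there, in the same sense. Testing against $\varphi(x,\cdot)\geq0$ gives
\[\kappa\int_{B_h(x)}H(\nabla f,\nabla f)\,dy=-\int H(\nabla f,\nabla_y\varphi)\,dy\leq\int\varphi\,(\dv Y+Ch)\,dy .\]
Therefore \eqref{key} yields $\cjg\nabla w,Y\cjd\geq-Chw$, and so $\dv(wY)\geq(2\sqrt b-Ch)w$. An integration by parts gives
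\[(2\sqrt b-Ch)\int wu^2dx\leq-2\int wu\cjg\nabla u,Y\cjd\,dx\leq2\Big(\int wu^2dx\Big)^{1/2}Q(u)^{1/2}.\]
We conclude by the lower bound in \eqref{wV}.
\end{proof}

\subsection{The ends of $M$}
The next statement is a consequence of classical reduction theory. The presence of a half-line in the spectrum is well known; see for instance \cite{Ha}. We include the argument because the same constant $b$ must occur in both parts.

\begin{proposition}\label{ends}
There are $b>0$ and Lipschitz functions $\ell_1,\dots,\ell_m\geq0$ on $M$ such that:
\begin{enumerate}
\item[a)] $\ell=\max_j\ell_j$ is proper, and each set $\{\ell_j>0\}$ carries a $b$-expanding vector field;
\item[b)] $[b,\infty)\subset\Spec(\Delta_g)$.
\end{enumerate}
\end{proposition}
\begin{proof}
There is a decomposition $G=\prod G_i$ such that the projections $\Gamma_i$ of $\Gamma$ are irreducible lattices and $\Gamma$ has finite index in $\prod\Gamma_i$ \cite[Chapter V]{Ra}. Functions, expanding fields and approximate eigenfunctions can be pulled back to $M$ from the non-compact factors, and we take the smallest of the constants $b$. So we may assume that $\Gamma$ is irreducible, provided that we allow torsion and work with $\Gamma$-invariant objects on $X$.

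If $G$ has real rank one, the complement of a compact set is a finite union of cusps. Each cusp is the quotient of a horoball by a group acting cocompactly on its horospheres \cite{GR}. Take $m=1$, and let $\ell_1=t$ be the depth in the cusps, extended by $0$. The field $-\pl_t$ is the gradient of a Busemann function and has constant divergence $2\sqrt b$. This gives a). The functions $e^{(\sqrt b+i\xi)t}$, cut off to long intervals, give b).

Otherwise, by the Margulis arithmeticity theorem, $G={\bf G}(\rr)^0$ for an adjoint semisimple $\qq$-group ${\bf G}$, and $\Gamma\subset{\bf G}(\qq)$ is arithmetic; see \cite[Chapter 5]{Mo}. We recall the following facts from \cite{Bo} and \cite[Part III]{BJ}. The maximal proper parabolic $\qq$-subgroups $P$ form finitely many rational conjugacy classes. Each of them gives horospherical coordinates $X\simeq N_P\times X_P\times\rr_t$ with these properties:
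\begin{itemize}
\item The function $-t$ is a Busemann function. Its gradient $Y_P=-\pl_t$ depends only on $P$, equivariantly under conjugation, and has constant divergence $2\rho_P>0$.
\item On $N_P$-invariant functions, $\Delta_g=-\pl_t^2+2\rho_P\pl_t+\Delta_{X_P}$.
\item The quotient $(\Gamma\cap P)\backslash X$ fibres, with compact fibres, over $S_P\times\rr$, where $S_P$ is a finite volume quotient of $X_P$. The volume projects to a multiple of $e^{-2\rho_Pt}dv_{S_P}\,dt$.
\item For compact $\Omega\subset S_P$ and large $T$, the part over $\Omega\times[T,\infty)$ embeds in $\Gamma\backslash X$.
\end{itemize}
Put $b=\min_P\rho_P^2$. Busemann functions are convex, and $Y_P$ is invariant under a transitive group of isometries. So each $Y_P$ is $b$-expanding, with uniform bounds.

To prove b), take $P$ with $\rho_P^2=b$. Since $S_P$ is complete and has finite volume, for every $\eps>0$ there is a non-zero $\psi\in C_0^\infty(S_P)$ with $\|\Delta\psi\|_{L^2}\leq\eps\|\psi\|_{L^2}$. Fix a non-zero $\zeta\in C_0^\infty(1,2)$. For large $T$, the function $\psi\,\zeta(t/T)e^{(\rho_P+i\xi)t}$ is defined on $\Gamma\backslash X$. It is an approximate eigenfunction for $b+\xi^2$, with relative error $\eps+O(1/T)$.

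To prove a), choose a $\Gamma$-invariant lattice $\Lambda$ in the rational Lie algebra $\mathfrak g_\qq$, and let $d=\dim\mathfrak g$. Each $x\in X$ defines a Euclidean norm $|\cdot|_x$ on $\mathfrak g$, through the Killing form and the Cartan involution at $x$. Let $m_1(x)\leq\dots\leq m_d(x)$ be the successive minima of $\Lambda$ for this norm. The functions $\log m_j$ are $\Gamma$-invariant and Lipschitz. The covolume of $\Lambda$ does not depend on $x$, so $c\leq m_1\cdots m_d\leq C$ by Minkowski's theorem. For a large constant $T_0$, set
\[\ell_j=\big(\log(m_{j+1}/m_j)-T_0\big)_+,\qquad 1\leq j<d .\]
By Mahler's compactness criterion, $\ell$ is proper on $\Gamma\backslash X$.

On $\{\ell_j>0\}$, let $E(x)$ be the span of the lattice vectors of norm at most $m_j(x)$. This subspace has dimension $j$, and it is locally constant and $\Gamma$-equivariant in $x$. Let $\omega$ generate $\bigwedge^j(E(x)\cap\Lambda)$. Then $|\omega|_x\leq p:=m_1\cdots m_j$. Since $m_j\geq p^{1/j}$, we have $p\,(e^{T_0}p^{1/j})^{d-j}\leq C$. So $|\omega|_x$ is uniformly small when $T_0$ is large.

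The ${\bf G}$-invariant polynomials on $\bigwedge^j\mathfrak g$ are generated by finitely many homogeneous polynomials $q$ of positive degree, which we may take to be integer valued on $\bigwedge^j\Lambda$. By invariance, $|q(\omega)|\leq C|\omega|_x^{\deg q}$ with $C$ independent of $x$. They therefore all vanish at $\omega$ if $T_0$ is large. Thus $0$ lies in the closure of the ${\bf G}$-orbit of $\omega$, and also in that of $\omega\otimes\omega$.

By Kempf's theorem \cite[Corollary 3.5 and Theorem 4.2]{Ke}, the stabilizer of a non-zero rational vector with this property is contained in a proper parabolic $\qq$-subgroup. The stabilizer of $E(x)$ in $\Gamma$ fixes $\omega\otimes\omega$, so it lies in a maximal proper parabolic $\qq$-subgroup. Choose such a subgroup for one subspace in each $\Gamma$-orbit, and extend the choice by conjugation. We obtain a locally constant equivariant map $x\mapsto P(x)$ on $\{\ell_j>0\}$. The field $x\mapsto Y_{P(x)}(x)$ is $\Gamma$-invariant and $b$-expanding.
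\end{proof}

\subsection{Proof of Theorem \ref{locsym}}
For $T\geq1$, put $\eta_0=\min(1,(3-\ell/T)_+)$ and $\eta_j=\min(1,(\ell_j/T-1)_+)$ for $j\geq1$. At every point one of these functions equals $1$. The functions $\chi_j=\eta_j/(\sum_i\eta_i^2)^{1/2}$ satisfy $\sum\chi_j^2=1$ and $|\nabla\chi_j|\leq C/T$. Moreover $\chi_0$ is supported in the compact set $\{\ell\leq3T\}$, and $\chi_j$ in $\{\ell_j\geq T\}$ for $j\geq1$. For $u\in C_0^\infty(M)$ we have the localization formula
\[\sum_jQ(\chi_ju)=Q(u)+\int wu^2\sum_j|\nabla\chi_j|^2dx .\]
With Lemma \ref{hardy}, it gives for small $h$
\begin{equation}\label{IMS}
Q(u)\geq Q(\chi_0u)+(b-Ch)\sum_{j\geq1}\|\chi_ju\|^2-CT^{-2}\|u\|^2 .
\end{equation}

The same argument without weights gives $\int|\nabla u|^2\geq(b-CT^{-2})\int u^2$ for $u$ supported in $\{\ell>3T\}$. Together with Proposition \ref{ends} b), this shows that $\Spec_{\rm ess}(\Delta_g)=[b,\infty)$. In particular $\la_1(\Delta_g)>0$, and $\la_k(\Delta_g)\leq b$ tends to $b$ as $k\to\infty$.

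Let $v_h$ be the volume of the Euclidean ball of radius $h$. Computing in normal coordinates, we have
\begin{equation}\label{thick}
V/v_h\to1\quad\text{and}\quad w/v_h\to1\qquad\text{in $C^1$ on compact sets, as }h\to0 .
\end{equation}
Using compactly supported test functions in the min-max formula, we get $\limsup\la_k(L_h)\leq\la_k(\Delta_g)$.

For the lower bound, let $S\subset C_0^\infty(M)$ be a subspace of dimension $k+1$. Either multiplication by $\chi_0$ has a kernel in $S$, or $\chi_0S$ has dimension $k+1$. In both cases there is a non-zero $u\in S$ with
\[\int|\nabla(\chi_0u)|^2dx\geq\la_k(\Delta_g)\int(\chi_0u)^2dx .\]
By \eqref{IMS}, \eqref{thick} and $\la_k(\Delta_g)\leq b$, we obtain
\[\la_k(L_h)\geq\la_k(\Delta_g)-CT^{-2}-\eps_T(h),\]
where $\eps_T(h)\to0$ as $h\to0$, uniformly in $k$.

This bound holds on every finite cover of $M$, with the same $C$ and $\eps_T$. Indeed, the data of Proposition \ref{ends} lift to the cover, the spectrum of the cover contains that of $M$, and the injectivity radius does not decrease under lifting. Now let $T\to\infty$ and use \eqref{minmax} with $\la=1$. This proves i) and iii).

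Let $\la\in\Spec(\Delta_g)$ and $\eps>0$. Since $C_0^\infty(M)$ is a core for $\Delta_g$, it contains a non-zero $u$ with $\|(\Delta_g-\la)u\|_{L^2(dx)}\leq\eps\|u\|_{L^2(dx)}$. By \eqref{thick}, $\|(L_h-\la)u\|\leq2\eps\|u\|$ for small $h$. Thus ${\rm dist}(\la,\Spec(L_h))\to0$, and Theorem \ref{main} i) gives the same for $A_h$.

Finally, a compact interval in $[0,\infty)\setminus\Spec(\Delta_g)$ lies in $(\la_k(\Delta_g),\la_{k+1}(\Delta_g))$ for some $k$. By i), for small $h$ it lies in $(\la_k(A_h),\la_{k+1}(A_h))$, which contains no spectrum of $A_h$. This proves ii). \qed

\medskip
The proof used only Proposition \ref{ends} and the curvature bound. It therefore applies unchanged to a manifold which is a finite union of exact hyperbolic cusps outside a compact set.

\section{A manifold on which the walk has no spectral gap}

We prove Theorem \ref{example}. Let $\tau:\rr\to\rr$ be smooth, with $\tau(t)=|t|$ for $|t|\geq1$. Let $\sigma\geq0$ be smooth with $\sigma'$ and $\sigma''$ bounded. We require that $\sigma'=-2$ on disjoint intervals $I_k\subset[k,\infty)$ with $|I_k|\to\infty$. A smoothed sawtooth function with growing teeth has these properties. On $M=\rr_t\times(\rr/\zz)_x\times(\rr/\zz)_y$, consider the metric
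\[g=dt^2+e^{2\sigma(t)}dx^2+e^{-2\sigma(t)-2\tau(t)}dy^2 .\]
It is complete, its curvature is bounded, and its volume form $e^{-\tau}dt\,dx\,dy$ has finite mass. On $\{|t|>1\}$, the unit field $-\operatorname{sgn}(t)\pl_t$ has divergence $1$. So $\int|\nabla u|^2\geq\frac14\int u^2$ for $u$ supported there. Hence $\Spec_{\rm ess}(\Delta_g)\subset[\frac14,\infty)$ and $\la_1(\Delta_g)>0$.

Fix $h>0$, and let constants depend on $h$. For large $t$, the $y$-circles have length at most $e^{-t}\ll h$, while the $x$-circles have length at least $1$. Thus $B_h(t,x,y)$ lies between the two sets
\[\{|t'-t|<h/3,\ |x'-x|<ce^{-\sigma(t)}\}\quad\text{and}\quad\{|t'-t|<h,\ |x'-x|<Ce^{-\sigma(t)}\},\]
in which $y'$ is arbitrary. It follows that $V$ is comparable to $e^{-t-\sigma(t)}$. The projection of $\mu$ to the $t$-axis therefore has density comparable to $e^{-2t-\sigma(t)}$, which is constant on each $I_k$.

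Let $t_k$ be the midpoint of $I_k$, and let $u_k=\zeta((t-t_k)/|I_k|)$ for a fixed non-zero $\zeta\in C_0^\infty(-\frac14,\frac14)$. These functions have disjoint supports. For large $k$,
\[\cjg(1-K_h)u_k,u_k\cjd\leq C|I_k|^{-2}\mu(\{t\in I_k\})\leq C|I_k|^{-2}\|u_k\|^2 .\]
Hence $1\in\Spec_{\rm ess}(K_h)$. \qed

\section{Total variation estimates}

We prove Theorem \ref{TV} by means of a weighted Nash inequality, a method developed in \cite{BBGM}. The first step follows \cite{DLM,CGM}.

\begin{lemma}\label{bottom}
There is $\delta=\delta(n)>0$ such that $K_h\geq-1+\delta$. If $|M|<\infty$ and ${\rm diam}(M)\geq1$, then $g(h)\leq Ch^2$.
\end{lemma}
\begin{proof}
Let $\Omega_j$ be the Voronoi cells of a maximal $h/2$-separated set. Two points of $\Omega_j$ are at distance less than $h$, and $|\Omega_j|\geq cV$ on $\Omega_j$. Thus
\begin{align*}
\cjg(1+K_h)f,f\cjd&\geq\frac12\sum_j\iint_{\Omega_j\times\Omega_j}(f(x)+f(y))^2dx\,dy\\
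&\geq\sum_j|\Omega_j|\int_{\Omega_j}f^2dx\geq c\|f\|^2 .
\end{align*}
For the second claim, take two cutoffs from Lemma \ref{cutoff} with $r=R_0$, centred at distance at least $\frac12$ from each other. They are orthogonal for $\mc E$ and in $L^2(\mu)$. By \eqref{EQ} and \eqref{doubling}, each satisfies $\mc E(\chi)\leq C\|\chi\|^2$. So $\la_1(A_h)\leq C$.
\end{proof}

Let $(\chi_i)$ be a partition at scale $R_0$, and put $\Psi=\sum_i\mu(B_{R_0}(p_i))^{-1/2}\chi_i$. By the doubling property, $\Psi(x)$ is comparable to $\mu(B_{R_0}(x))^{-1/2}$, and $|\nabla^2\Psi|\leq C\Psi$. Lemma \ref{hessian} then gives
\begin{equation}\label{lyap}
K_h\Psi\leq(1+Ch^2)\Psi .
\end{equation}

\begin{lemma}\label{nash}
For $h\leq r\leq R_0$ and $f\in L^2(\mu)$,
\[\|f\|^2\leq Cr^2\mc E(f)+Cr^{-D}\Big(\int\Psi|f|\,d\mu\Big)^2 .\]
\end{lemma}
\begin{proof}
Cover $M$ by balls $B_i$ of radius $r$ centred at an $r$-separated set. By \eqref{lowermass}, $\mu(B_i)^{-1}\leq Cr^{-D}\Psi^2$ on $B_i$. For $u=Pf$, the Poincar\'e inequality gives
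\begin{align*}
\|u\|^2&\leq Cr^2\|\nabla u\|^2+\sum_i\mu(B_i)^{-1}\Big(\int_{B_i}|u|d\mu\Big)^2\\
&\leq Cr^2\|\nabla u\|^2+Cr^{-D}\Big(\int\Psi|u|d\mu\Big)^2 .
\end{align*}
Since $|Pf|\leq CK_h|f|$, the symmetry of $K_h$ and \eqref{lyap} give $\int\Psi|u|d\mu\leq C\int\Psi|f|d\mu$. We conclude by \eqref{P}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TV}]
Let $f_N$ be the density of $K_h^N(x,\cdot)$ with respect to $\mu$. Then $f_1=\mathbf 1_{B_h(x)}/(V(x)V)$ and $f_{N+1}=K_hf_N$. The sequence $a_N=\|f_N\|^2$ is non-increasing, and by \eqref{lowermass}
\[a_1\leq C/\mu(B_h(x))\leq Ch^{-D}\Psi(x)^2 .\]
Let $N_0=\lfloor h^{-2}\rfloor$. For $N\leq N_0$, \eqref{lyap} gives $\int\Psi f_Nd\mu=K_h^N\Psi(x)\leq C\Psi(x)$. By Lemma \ref{bottom},
\[a_N-a_{N+1}=\cjg(1-K_h^2)f_N,f_N\cjd\geq ch^2\mc E(f_N).\]

Put $\Phi(r)=C_2r^{-D}\Psi(x)^2$, with $C_2=C_2(n)$ large, so that $a_1\leq\Phi(h)$. If $N\leq N_0$, $h\leq r\leq R_0$ and $a_N>\Phi(r)$, then Lemma \ref{nash} gives $a_N\leq Cr^2\mc E(f_N)$. Hence
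\[a_{N+1}\leq\big(1-c(h/r)^2\big)a_N .\]
It therefore takes at most $C(r/h)^2$ steps to pass from $a_N\leq\Phi(r/2)$ to $a_N\leq\Phi(r)$. Summing over dyadic $r$ between $h$ and a small constant depending on $n$, we obtain $a_{N_0}\leq C\Psi(x)^2$.

By Lemma \ref{bottom}, for small $h_0$ the norm of $K_h$ on the orthogonal complement of the constants is at most $1-g(h)$. Let $Z=\mu(M)$. For $N\geq N_0$,
\[2\|K_h^N(x,\cdot)-\nu_h\|_{TV}\leq\|Zf_N-1\|_{L^2(\nu_h)}\leq e^{-(N-N_0)g(h)}(Za_{N_0})^{1/2}.\]
We have $N_0g(h)\leq C$. Also $\mu(B_1(x))\leq C\mu(B_{R_0}(x))$, by the doubling property applied along chains of boundedly many balls. So $Za_{N_0}\leq C/\nu_h(B_1(x))$, which proves the first inequality for $N\geq N_0$. For $N<N_0$ it is trivial, since the total variation distance is at most $1$.

Finally, the Bishop--Gromov comparison gives $V\leq Ch^n$ on $M$ and $V\geq ch^n|B_1(x)|$ on $B_1(x)$. Thus $\nu_h(B_1(x))\geq c|B_1(x)|^2/|M|$, which is the second inequality.
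\end{proof}

\end{document}
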